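\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\title{Subdirect sums and residually free Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a full subdirect sum of type $FP_s$ of Lie algebras with non-zero first $L^2$-Betti number projects onto every $s$ of its summands. We then describe the residually free Lie algebras of type $FP_s$, over any field and for any $s\geq 2$.
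\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the way in which homological finiteness restricts the position of a Lie algebra inside a direct sum. For groups the subject starts with the work of Baumslag and Roseblade on products of two free groups \cite{BR}, and it leads to the description of finitely presented residually free groups by Bridson, Howie, Miller and Short \cite{BHMS1}, \cite{BHMS2}. For Lie algebras the case of free summands was treated by Kochloukova and Mart\'inez-P\'erez \cite{KM}. We extend their theorem to a much larger class of summands, and then to arbitrary residually free Lie algebras, for which no direct sum is given in advance.

Throughout, $K$ is an arbitrary field and $\U(L)$ is the universal enveloping algebra of the Lie algebra $L$. We say that $L$ is of type $FP_s$ if the trivial module $K$ has a projective $\U(L)$-resolution that is finitely generated up to dimension $s$. A subalgebra
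$$L\leq L_1\oplus\ldots\oplus L_k$$
is a {\bf subdirect sum} if every projection $p_i:L\to L_i$ is onto. It is {\bf full} if $L\cap L_i\neq0$ for all $i$, and it {\bf surjects on $s$-tuples} if it projects onto every sum of at most $s$ of the $L_i$. By \cite[Theorem A]{KM}, for $s\geq2$ a full subdirect sum of type $FP_s$ of finitely generated non-abelian free Lie algebras surjects on $s$-tuples.

Our first result replaces freeness by the non-vanishing of one cohomology group. For any Lie algebra $H$, Cohn \cite{Cohn} embedded $\U(H)$ in a division ring $D(H)$, on which $H$ acts by left multiplication. Following the terminology for groups, we call
$$\beta(H)=\dim_{D(H)}H^1(H,D(H))$$
the {\bf first $L^2$-Betti number} of $H$.

\medskip
{\bf Theorem A.} {\it Let $L\leq L_1\oplus\ldots\oplus L_k$ be a full subdirect sum of Lie algebras with $\beta(L_i)\neq0$ for all $i$. If $L$ is of type $FP_s$, then $L$ surjects on $s$-tuples.}

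\medskip
The hypothesis $\beta\neq0$ holds for every free product of two non-zero Lie algebras. It also holds for every Lie algebra with $d$ generators and at most $d-2$ relators, and so for surface Lie algebras of genus at least two. The proof in \cite{KM} relies on the fact that free Lie algebras and their ideals have homological dimension one. We use instead a cup product of derivations with values in Cohn's division ring. The treatment of these derivations is modelled on the treatment of group cocycles by Peterson and Thom \cite{PT}.

A Lie algebra is {\bf residually free} if each non-zero element has non-zero image under some homomorphism to a free Lie algebra. It is {\bf fully residually free} if each finite subset is mapped injectively by such a homomorphism. We call it a {\bf limit Lie algebra} if it is finitely generated and each finite dimensional subspace is mapped injectively by such a homomorphism. For finitely generated algebras the last two notions agree if $K$ is finite, but not if $K$ is infinite. Our main result is the following.

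\medskip
{\bf Theorem B.} {\it Let $s\geq2$. A residually free Lie algebra $L$ is of type $FP_s$ if and only if
$$L\simeq Z\oplus L_0,\qquad L_0\leq L_1\oplus\ldots\oplus L_k,$$
where $Z$ is finite dimensional abelian, $L_1,\ldots,L_k$ ($k\geq0$) are non-abelian limit Lie algebras of type $FP_s$, and $L_0$ surjects on $s$-tuples. It is finitely presented if and only if this holds with $s=2$ and with $L_1,\ldots,L_k$ finitely presented.}

\medskip
For groups the case $s=2$ is in \cite{BHMS2}. For general $s$, virtual surjection on $s$-tuples was shown to be necessary by Kochloukova \cite{Ko} and sufficient by Cohen and Shusterman \cite{CS}. The group theoretic description begins with an embedding in a finite product of limit groups, which comes from the Noetherian property of equations over free groups \cite{BMR}, and it uses the structure theory of limit groups. We use no analogue of either. The existence of the embedding is deduced from the property $FP_2$, and over an infinite field it fails for finitely generated algebras (Example \ref{notlimit}). Limit groups are of type $FP_\infty$. We do not decide here whether limit Lie algebras are, which is why Theorem B keeps a finiteness condition on the summands.

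The substance of Theorem B is the ``only if'' direction. For $s=2$ the converse is contained in \cite[Corollaries D1, F1]{KM}. For larger $s$ it needs a Lie version of a special case of the theorem of Cohen and Shusterman, and we include a short proof for completeness.

Theorems A and B of \cite{KM} now extend as follows.

\medskip
{\bf Corollary C1.} {\it Let $s\geq2$ and let $L\leq L_1\oplus\ldots\oplus L_k$ be a full subdirect sum of non-abelian fully residually free Lie algebras. Then $L$ is of type $FP_s$ if and only if every $L_i$ is of type $FP_s$ and $L$ surjects on $s$-tuples. In this case every $L_i$ is a limit Lie algebra.}

\medskip
{\bf Corollary C2.} {\it Suppose that $L$ is residually free of type $FP_\infty$, or that $L$ is a subalgebra of type $FP_k$ of a direct sum of $k\geq2$ fully residually free Lie algebras. Then $L$ is a direct sum of finitely many limit Lie algebras.}

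\medskip
By the case $k=1$ of Corollary C1, a finitely presented non-abelian fully residually free Lie algebra has no abelian subalgebra of dimension two. In contrast, non-abelian limit groups may contain $\mathbb Z^2$.

Finally, for free summands a single homology group decides the matter.

\medskip
{\bf Corollary D.} {\it Let $2\leq s\leq k$ and let $L\leq F_1\oplus\ldots\oplus F_k$ be a full subdirect sum of finitely generated non-abelian free Lie algebras. The following are equivalent: $L$ is of type $FP_s$; $\dim H_s(L,K)<\infty$; $L$ surjects on $s$-tuples.}

\section{Preliminaries on Lie algebras: homological properties and Cohn's division ring}

Modules are left modules. We write $L'=[L,L]$ and $L^{ab}=L/L'$, and $\gamma_j(L)$ denotes the lower central series. For a field extension $E$ of $K$ and a $K$-space $V$ we put $V_E=E\otimes_KV$. A non-zero Lie algebra is {\bf prime} if $[I,J]\neq0$ for all non-zero ideals $I,J$, and an ideal is prime if the quotient by it is.

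\subsection{Free Lie algebras and homological finiteness}

By the Shirshov--Witt theorem subalgebras of free Lie algebras are free. In particular none has dimension two, and one with finite dimensional abelianization is finitely generated. Thus a theorem of B.~Baumslag \cite[Theorem 3]{BB} can be stated as follows.

\begin{lemma}\label{baumslag}
If $I$ is a non-zero ideal of a finitely generated free Lie algebra $F$ and $\dim I^{ab}<\infty$, then $I=F$.
\end{lemma}

Let $\Aug(L)$ be the augmentation ideal of $\U(L)$. If $R$ is an ideal of $L$ and $H=L/R$, then $r\mapsto1\otimes r$ induces an embedding of $H$-modules
\begin{equation}\label{magnus}
R^{ab}\mono\U(H)\otimes_{\U(L)}\Aug(L),
\end{equation}
see \cite[Section VII.3]{HS}. The target is free if $L$ is free, and it is finitely presented if $L$ is of type $FP_2$.

A direct system of modules is {\bf null} if its direct limit is zero. We use the Bieri--Eckmann criterion in the following form.

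\begin{theorem}[{\cite[Theorem 1.3]{Bieri}}]\label{BE}
A module $V$ over a ring is of type $FP_n$ if and only if $\varinjlim\operatorname{Ext}^i(V,M_\lambda)=0$ for all $i\leq n$ and all null systems $(M_\lambda)$.
\end{theorem}

\subsection{The division ring $D(H)$}

A {\bf degree function} on a ring is a map $\deg$ to $\mathbb Z\cup\{-\infty\}$ that takes the value $-\infty$ exactly at $0$ and satisfies
$$\deg(a-b)\leq\max(\deg a,\deg b),\qquad \deg(ab)\leq\deg a+\deg b.$$
It is multiplicative if the second inequality is always an equality. It defines a topology in which $a_n\to0$ means $\deg a_n\to-\infty$. The Poincar\'e--Birkhoff--Witt filtration gives a multiplicative degree function on $\U(H)$, whose graded ring is the symmetric algebra $S(H)$.

\begin{theorem}[Cohn \cite{Cohn}; see also {\cite[Section 2.6]{CohnBook}}, \cite{Li}]
For any Lie algebra $H$ over a field there is a division ring $D(H)\supseteq\U(H)$, complete for a multiplicative degree function extending that of $\U(H)$, in which the fractions $uv^{-1}$ with $u,v\in\U(H)$, $v\neq0$, are dense.
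\end{theorem}

By density, the graded ring of $D(H)$ is the localization of $S(H)$ at its non-zero homogeneous elements. So each non-zero $d\in D(H)$ has a leading term $\sigma(d)$ in the field of fractions $\Q(H)$ of $S(H)$. The next lemma is the usual universal property of microlocalization, compare \cite{vdE}.

\begin{lemma}\label{universal}
Let $\Lambda$ be a ring that is complete for a degree function and let $\varphi:\U(H)\to\Lambda$ be a ring homomorphism. Assume that for each $u\neq0$ the element $\varphi(u)$ is invertible, $\deg\varphi(u)\leq\deg u$ and $\deg\varphi(u)^{-1}\leq-\deg u$. Then $\varphi$ extends to a homomorphism $D(H)\to\Lambda$ that does not increase degrees.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure in $D(H)\times\Lambda$ of the set of pairs $(uv^{-1},\varphi(u)\varphi(v)^{-1})$. Given $u$ and $v\neq0$, put $u_0=u$ and $u_{j+1}=u_jv-vu_j$, so that $\deg u_j\leq\deg u+j(\deg v-1)$. In both rings we have
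$$v^{-1}u=\Big(\sum_{j<n}u_jv^{n-1-j}\Big)v^{-n}+v^{-1}u_nv^{-n},$$
and the last term has degree at most $\deg u-\deg v-n$. Thus $v^{-1}u$ is a limit of fractions $w_nv^{-n}$, simultaneously in both rings. Apply this to the inner brackets in
$$uv^{-1}\cdot u'v'^{-1}=u(v^{-1}u')v'^{-1},\qquad uv^{-1}+u'v'^{-1}=\big(u(v^{-1}v')+u'\big)v'^{-1}.$$
It follows that $\Gamma$ is a subring. Every $(d,\lambda)\in\Gamma$ satisfies $\deg\lambda\leq\deg d$, since this holds on a dense subset. So $\Gamma$ is the graph of a homomorphism that does not increase degrees. Its domain is dense in $D(H)$, and it is closed because $\Lambda$ is complete.
\end{proof}

In particular, if $H_0\leq H$ then $D(H_0)$ embeds in $D(H)$ preserving degrees, and its leading terms lie in $\Q(H_0)$. By density, commuting subalgebras of $H$ give commuting division subrings.

Put $D=D(H)$ and let $M$ be an $H$-module. Define $\deg(\sum m_i\otimes d_i)=\max\deg d_i$ on $M\otimes D$, where the $m_i$ are linearly independent, and let $M\hot D$ be the completion. Its non-zero elements $w$ have leading terms $\sigma(w)\in M\otimes\Q(H)$. We let $H$ act on it diagonally:
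$$x(m\otimes d)=xm\otimes d+m\otimes xd.$$

\begin{lemma}\label{diagonal}
The diagonal action extends to a structure of left $D$-vector space on $M\hot D$. For each finite dimensional $D$-subspace $W$ there is a finite dimensional subspace $M_0\subseteq M$ such that $\sigma(w)\in M_0\otimes\Q(H)$ for all $0\neq w\in W$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the ring of additive endomorphisms of $M\hot D$ that raise degrees by a bounded amount. The least such bound is a degree function for which $\Lambda$ is complete. An element $u\in\U(H)$ of degree $n$ acts as $1\otimes u$ plus an operator of degree at most $n-1$. By the geometric series its action has an inverse, equal to $1\otimes u^{-1}$ plus an operator of degree at most $-n-1$. So Lemma \ref{universal} applies.

The same formulas give $\sigma(dw)=\sigma(d)\sigma(w)$ when $d$ is a non-zero fraction, and hence for all $d\neq0$. Taking the terms of top degree in a linear relation, we see that elements with $\Q(H)$-independent leading terms are $D$-independent. Therefore the leading terms of $W$ span a finite dimensional $\Q(H)$-subspace of $M\otimes\Q(H)$, and this lies in some $M_0\otimes\Q(H)$.
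\end{proof}

\subsection{Derivations}

A derivation $\delta:H\to D(H)$ is a linear map with $\delta([x,y])=x\delta(y)-y\delta(x)$. It is inner if there is $d$ with $\delta(x)=xd$ for all $x$. Thus $\beta(H)\neq0$ means that there is a non-inner derivation. Given $\delta$, we define the {\bf slope} of a non-zero $x\in H$ by
$$e(x)=x^{-1}\delta(x).$$
After subtracting an inner derivation we may assume that $\delta$ vanishes at a prescribed non-zero element. Such a $\delta$ is inner only if it is zero.

\begin{lemma}\label{slopes}
Let $\delta:H\to D(H)$ be a non-inner derivation. Then

a) the slope is not constant on any non-zero ideal;

b) $H$ is prime and infinite dimensional.
\end{lemma}

\begin{proof}
a) Otherwise we may assume that $\delta$ vanishes on a non-zero ideal $N$. For $0\neq x\in N$ and $g\in H$ we get $x\delta(g)=\delta([x,g])=0$. So $\delta=0$, a contradiction.

b) If non-zero $x,y$ commute then $x\delta(y)=y\delta(x)$, so $e(x)=e(y)$. Together with a) this shows that $H$ is prime. Now assume that $\delta(x)=0$ with $x\neq0$, and choose $y$ with $\delta(y)\neq0$. The elements $\delta((\operatorname{ad}x)^ny)=x^n\delta(y)$, $n\geq0$, are linearly independent, so $\dim H=\infty$.
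\end{proof}

If $H$ is the free product of non-zero algebras $H_1$ and $H_2$, then the derivation that is zero on $H_1$ and is the inclusion on $H_2$ is not inner. If $H$ has $d$ generators and at most $d-2$ relators, then its derivations are the solutions of at most $d-2$ linear equations over $D(H)$ in $d$ unknowns, while the inner ones form a line. In both cases $\beta(H)\neq0$.

In particular non-abelian free Lie algebras are prime. Hence so are non-abelian fully residually free Lie algebras: given two non-zero ideals, there is a free quotient in which both ideals and a commutator have non-zero image.

\subsection{Ultraproducts of free quotients}\label{ultra}

Let $L$ be generated by $x_1,\ldots,x_d$. Let $X=X(L)$ be a set of epimorphisms $\pi:L\epi F_\pi$ onto non-abelian free Lie algebras, one for each possible kernel. Let $\omega$ be an ultrafilter on $X$; ``almost all'' refers to $\omega$. The ultrapower $E=\prod_\omega K$ is a field containing $K$, and an ultraproduct of $K$-spaces is an $E$-space. Directly from the definitions we have:

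\medskip
$(*)$ {\it Finitely many elements of an ultraproduct are $E$-independent if and only if their components are $K$-independent for almost all $\pi$.}

\medskip
The maps $\pi$ induce a homomorphism $L_E\to\prod_\omega F_\pi$ of Lie algebras over $E$. We denote its image by $H_\omega$ and its kernel by $R_\omega$, and we set
$$J_\omega=L\cap R_\omega=\{a\in L\mid\pi(a)=0\hbox{ for almost all }\pi\}.$$

\begin{lemma}\label{ultrabeta}
The Lie $E$-algebra $H_\omega$ satisfies $\beta(H_\omega)\neq0$. If $L$ is a non-abelian limit Lie algebra, then $\beta(L)\neq0$.
\end{lemma}

\begin{proof}
Write $H=H_\omega$. Define the degree of an element of $D^*=\prod_\omega D(F_\pi)$ as the limit along $\omega$, in $\mathbb Z\cup\{\pm\infty\}$, of the degrees of its components. The elements of degree less than $+\infty$ form a subring $B$ containing $E$ and $H$, and those of degree $-\infty$ form an ideal of $B$. The quotient is a division ring with a multiplicative degree function. Let $\Lambda$ be its completion. By $(*)$ and the Poincar\'e--Birkhoff--Witt theorem, the homomorphism $\U(H)\to\Lambda$ preserves degrees. So $D(H)$ embeds in $\Lambda$ by Lemma \ref{universal}.

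We may assume that $\pi(x_1)\neq0$ for almost all $\pi$. For these $\pi$ choose a non-zero derivation $\delta_\pi:F_\pi\to D(F_\pi)$ that vanishes at $\pi(x_1)$. Multiplying it on the right by a suitable element we arrange that $\max_j\deg\delta_\pi(\pi(x_j))=0$. The $\delta_\pi$ define an $E$-linear derivation $H\to D^*$. It maps the generators into $B$, hence it maps $H$ into $B$. The induced derivation $\delta:H\to\Lambda$ is non-zero and vanishes at the non-zero image of $x_1$. Compose it with a left $D(H)$-linear map $\Lambda\to D(H)$ that does not kill $\delta(H)$. The result is a non-inner derivation.

If $L$ is a non-abelian limit Lie algebra, we can choose $\omega$ such that, for each finite dimensional $V\subseteq L$, almost all $\pi$ are injective on $V$. By $(*)$ we have $H=L_E$. Then $\U(L)\to\Lambda$ preserves degrees and $\delta|_L\neq0$, so the last step applies with $L$ in place of $H$.
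\end{proof}

\section{Finitely presented modules of Lie algebras with non-zero first $L^2$-Betti number}

This section contains the two technical results behind Theorem B.

\begin{lemma}\label{key}
Let $H$ be a Lie algebra over a field $E$ with a non-inner derivation $\delta:H\to D(H)$, and let $M$ be a finitely presented $\U(H)$-module. There is a finite dimensional subspace $M_0\subseteq M$ with the following properties.

a) Every element of $M$ killed by a non-zero ideal of $H$ lies in $M_0$.

b) Let $m,m'\in M$ be linearly independent modulo $M_0$ and let $x,y\in H$ be non-zero. If $xm=ym'=(x+y)(m+m')=0$, then $e(x)=e(y)$.
\end{lemma}

\begin{proof}
Put $D=D(H)$. Since $\delta$ is a derivation, the formula
$$x(w,m)=(xw+m\otimes\delta(x),\,xm)$$
makes $(M\hot D)\oplus M$ an $H$-module, which is an extension of $M$ by $M\hot D$. The quotients of $M\hot D$ by its finite dimensional $D$-subspaces form a null system. By Theorem \ref{BE} the extension splits modulo one such subspace $W$. This means that there is a linear map $f:M\to(M\hot D)/W$ with
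$$xf(m)-f(xm)=m\otimes\delta(x)+W\qquad(x\in H,\ m\in M).$$
If $xm=0$ and $x\neq0$, then $x(m\otimes e(x))=m\otimes\delta(x)$. Since $x$ acts injectively on the $D$-vector space $(M\hot D)/W$, we obtain
\begin{equation}\label{value}
f(m)=m\otimes e(x)+W\quad\hbox{whenever }xm=0,\ x\neq0.
\end{equation}
Let $M_0$ be the subspace associated with $W$ in Lemma \ref{diagonal}.

a) Let $m\neq0$ be killed by a non-zero ideal. By Lemma \ref{slopes} the ideal contains elements $x,y$ with different slopes. By (\ref{value}) we have $m\otimes(e(x)-e(y))\in W$. Taking the leading term gives $m\in M_0$.

b) The case $x+y=0$ is trivial. Otherwise (\ref{value}) and the additivity of $f$ give
$$w=m\otimes(e(x)-e(x+y))+m'\otimes(e(y)-e(x+y))\in W.$$
If $w\neq0$, then $\sigma(w)$ is a non-zero element of both $(Em+Em')\otimes\Q(H)$ and $M_0\otimes\Q(H)$, which is impossible. So $w=0$ and $e(x)=e(x+y)=e(y)$.
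\end{proof}

The use of a shortest tensor in the next proof is borrowed from the theory of the extended centroid, see \cite{EMO}.

\begin{proposition}\label{finiteab}
Let $L$ be a Lie algebra of type $FP_2$ over $K$, let $E$ be a field extension of $K$, and let $R$ be an ideal of $L_E$ such that $H=L_E/R$ satisfies $\beta(H)\neq0$. Assume that each element of $J=L\cap R$ centralizes some ideal of $L$ that is not contained in $J$. Then $\dim_ER^{ab}<\infty$.
\end{proposition}

\begin{proof}
Fix a non-inner derivation $\delta:H\to D(H)$. By (\ref{magnus}), $R^{ab}$ embeds in a finitely presented $\U(H)$-module $\Omega$. Let $T$ be the sum of the finite dimensional submodules of $\Omega$. Each of them is killed by a non-zero ideal, because $\dim H=\infty$. So $\dim T<\infty$ by Lemma \ref{key} a). Hence $M=\Omega/T$ is finitely presented and has no non-zero finite dimensional submodule. It suffices to show that the induced homomorphism of $L_E$-modules $\rho:R\to M$ is zero.

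Let $a\in J$ centralize the ideal $I\not\subseteq J$. The image of $I$ spans a non-zero ideal of $H$. The elements of $\Omega$ killed by this ideal form a submodule, which contains the image of $a$ and is finite dimensional by Lemma \ref{key} a). Thus $\rho(J)=0$.

Suppose that $\rho\neq0$. Choose
$$r=\sum_{i=1}^nt_i\otimes a_i\in R\qquad(t_i\in E,\ a_i\in L)$$
with $\rho(r)\neq0$ and $n$ minimal. Let $\U(L)$ act on $L$ and $L_E$ by the adjoint action. For $u\in\U(L)$ let $x(u)$ be the image of $u\cdot a_1$ in $H$, and put $m(u)=\rho(u\cdot r)$. Both depend $K$-linearly on $u$.

The element $[u\cdot a_1,u\cdot r]$ of $R$ is a sum of $n-1$ pure tensors, so $\rho$ kills it. Hence
\begin{equation}\label{kills}
x(u)\,m(u)=0\quad\hbox{for all }u\in\U(L).
\end{equation}
If $x(u)=0$ then $u\cdot a_1\in J$, and $u\cdot r-t_1\otimes u\cdot a_1$ is again a shorter element of $R$. Therefore
\begin{equation}\label{nonzero}
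m(u)\neq0\ \hbox{ implies }\ x(u)\neq0.
\end{equation}

Let $M_0\subseteq M$ be given by Lemma \ref{key} and put $\mathcal S=\{u\mid m(u)\notin M_0\}$. The $E$-span of all the $m(u)$ is the submodule generated by $\rho(r)$, so it is infinite dimensional. Hence $\mathcal S$ is not empty, and for $u,u'\in\mathcal S$ there is $u''$ with
$$m(u'')\notin M_0+Em(u)+Em(u').$$
By (\ref{kills}), (\ref{nonzero}) and Lemma \ref{key} b) we get $e(x(u))=e(x(u''))=e(x(u'))$. So there is $e_0\in D(H)$ with $\delta(x(u))=x(u)e_0$ for all $u\in\mathcal S$. As the complement of a proper subspace, $\mathcal S$ spans $\U(L)$. Thus $\delta(x)=xe_0$ on the $E$-span of all the $x(u)$. This span is a non-zero ideal of $H$, contradicting Lemma \ref{slopes} a).
\end{proof}

\section{Subdirect sums of type $FP_s$}

We prove Theorem A in a more general form, in which $L$ need not lie in a direct sum. To recover Theorem A, let $\pi$ be the projection to the chosen summands and take $I_i=L\cap L_i$. This is an ideal of $L_i$ because $p_i$ is onto.

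\begin{theorem}\label{surjection}
Let $s\geq1$ and $G=L_1\oplus\ldots\oplus L_s$, where $\beta(L_i)\neq0$ for all $i$. Let $L$ be a Lie algebra of type $FP_s$ and $\pi:L\to G$ a homomorphism. Assume that $L$ has pairwise commuting subalgebras $I_1,\ldots,I_s$ such that $N_i=\pi(I_i)$ is a non-zero ideal of $L_i$. Then $\pi$ is surjective.
\end{theorem}

\begin{proof}
Put $D=D(G)$ and $D_0=D(\pi(L))\subseteq D$. The subrings $D(L_i)$ of $D$ commute pairwise. Choose $0\neq y_i\in N_i$ and non-inner derivations $\delta_i:L_i\to D(L_i)$ with $\delta_i(y_i)=0$. Let $e_i$ be the slope function of $\delta_i$.

\medskip
{\bf Claim 1.} {\it There is a finite dimensional left $D_0$-subspace $W$ of $D$ that contains $\delta_1(n_1)\cdots\delta_s(n_s)$ for all $n_i\in N_i$.}

\medskip
{\bf Proof of Claim 1:} The multiplication map $D(L_1)\otimes\ldots\otimes D(L_s)\to D$ is a homomorphism of $L$-modules, where $L$ acts on $D(L_i)$ through $p_i\pi$. It sends the cup product of the $1$-cocycles $\delta_ip_i\pi$ to the Chevalley--Eilenberg cocycle
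$$c(x_1,\ldots,x_s)=\sum_{\tau\in S_s}\operatorname{sgn}(\tau)\prod_{i=1}^s\delta_i(p_i\pi(x_{\tau(i)}))$$
of $L$ with values in $D$. The quotients of $D$ by its finite dimensional left $D_0$-subspaces form a null system of $L$-modules. By Theorem \ref{BE} there is such a subspace $W$ modulo which $c$ is the coboundary of an $(s-1)$-cochain $f$.

Take $x_i\in I_i$ with $n_i=\pi(x_i)\neq0$. Since the $x_i$ commute, we have
$$\delta_1(n_1)\cdots\delta_s(n_s)\equiv\sum_{i=1}^s(-1)^{i-1}n_i\,f(x_1,\ldots,\widehat{x_i},\ldots,x_s)\pmod W.$$
Multiplying on the left by $(n_1\cdots n_s)^{-1}\in D_0$ gives
$$e_1(n_1)\cdots e_s(n_s)\equiv\sum_{i=1}^s(-1)^{i-1}\Big(\prod_{j\neq i}n_j\Big)^{-1}f(x_1,\ldots,\widehat{x_i},\ldots,x_s)\pmod W.$$
The $i$-th term on the right does not depend on $x_i$. Fix a preimage of $y_i$ in $I_i$ for each $i$. Form the alternating sum of the $2^s$ congruences obtained by replacing some of the $x_i$ with these preimages. The right hand sides cancel. Since $e_i(y_i)=0$, only $e_1(n_1)\cdots e_s(n_s)$ remains on the left, so this element lies in $W$. Multiplying by $n_1\cdots n_s$ proves the claim.

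\medskip
{\bf Claim 2.} {\it $W$ contains a non-zero $\U(G)$-submodule of $D$.}

\medskip
{\bf Proof of Claim 2:} Let $A_i\subseteq D(L_i)\cap D_0$ be the associative $K$-algebra generated by $N_i$ and $y_i^{-1}$. Let $V_i$ be the left $A_i$-submodule of $D(L_i)$ generated by $\delta_i(N_i)$. It is non-zero by Lemma \ref{slopes} a). Let $g\in L_i$. Then $[g,A_i]\subseteq A_i$, because $N_i$ is an ideal and $[g,y_i^{-1}]=-y_i^{-1}[g,y_i]y_i^{-1}$. Moreover
$$\delta_i(g)=y_i^{-1}\delta_i([y_i,g])\in V_i,$$
and so $g\delta_i(n)=\delta_i([g,n])+n\delta_i(g)\in V_i$ for $n\in N_i$. Hence $gV_i\subseteq V_i$. The span of the products $V_1\cdots V_s$ is therefore a non-zero $\U(G)$-submodule. It lies in $W$ by Claim 1, since $A_1\cdots A_s\subseteq D_0$.

\medskip
Now take a non-zero element $v$ of this submodule and any $g\in G$. All the elements $g^jv$ lie in $W$, so there is a non-trivial relation $\sum_j d_jg^j=0$ with $d_j\in D_0$. Its terms of top degree show that $g\in S(G)$ is algebraic over $\Q(\pi(L))$. An element of $G$ outside $\pi(L)$ is transcendental over this field, so $g\in\pi(L)$.
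\end{proof}

We turn to the converse. The next lemma is a Lie version of a special case of \cite[Theorem 1.6]{CS}. As in that paper, we lift the action of a free cover of the quotient to a resolution of the kernel.

\begin{lemma}\label{fibre}
Let $n\geq0$ and let $A\mono L_1\epi Q$ and $B\mono L_2\epi Q$ be short exact sequences with $\dim Q<\infty$. If $A$ is of type $FP_n$ and $L_1,L_2$ are of type $FP_{n+1}$, then the fibre sum $P\leq L_1\oplus L_2$, consisting of the pairs with equal images in $Q$, is of type $FP_{n+1}$.
\end{lemma}

\begin{proof}
We view $A$ and $B$ as commuting ideals of $P$, with $P/A=L_2$ and $P/B=L_1$. Let $(M_\lambda)$ be a null system of $P$-modules. We say that an element {\it dies} if its image in the relevant direct limit is zero. By Theorem \ref{BE} the terms $H^p(L_2,H^q(A,M_\lambda))$ of the Hochschild--Serre spectral sequence have limit zero for $p\leq n+1$ and $q\leq n$. So it suffices to show that for $\alpha\in H^{n+1}(P,M_\lambda)$ the restriction $\alpha|_A$ dies.

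Choose an exact sequence of $\U(A)$-modules
$$0\to Y\to C_n\to\ldots\to C_0\to K\to0$$
with the $C_i$ finitely generated free. Choose a finitely generated free Lie algebra $F$ and a homomorphism $F\to P$ whose composite to $L_2$ is onto. The semidirect sum $\widetilde P=A\leftthreetimes F$ maps onto $P$. For each basis element $x$ of $F$ we construct, by induction on $i$ and on bases of the $C_i$, a $K$-linear chain map that is zero on $K$ and satisfies $x(ac)=[x,a]c+a(xc)$ for $a\in A$. Since $F$ is free, the sequence becomes one of $\widetilde P$-modules. We get exact sequences of $F$-modules
$$\operatorname{Hom}_A(C_n,M_\lambda)\to\operatorname{Hom}_A(Y,M_\lambda)\to H^{n+1}(A,M_\lambda)\to0,$$
and every element of the first term dies.

Represent $\alpha|_A$ by $\varphi:Y\to M_\lambda$. The class $\alpha|_A$ is $F$-invariant, so $x\varphi$ dies for each basis element $x$. After increasing $\lambda$ we may assume that $\varphi$ is $\widetilde P$-linear.

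As $L_2$ is finitely generated and $Q$ is finitely presented, $B$ is generated as an ideal of $P$ by finitely many elements $b_j$. A preimage $\widetilde b_j\in\widetilde P$ centralizes $A$. So it acts as a $\U(A)$-linear chain map that is zero on $K$, and it is null-homotopic. Hence its action on $Y$ is the restriction of a $\U(A)$-linear map $h_j:C_n\to Y$. Since $\varphi h_j$ dies, we may assume that all the $b_j$ kill the $P$-submodule $\varphi(Y)$. Then $B$ kills it too.

The images $M'_\mu$ of $\varphi(Y)$ in $M_\mu$, $\mu\geq\lambda$, therefore form a null system of $L_1$-modules. The map $\varphi$ defines a class in $H^{n+1}(A,M'_\lambda)^Q$ that maps to $\alpha|_A$. Since $Q$ is of type $FP_\infty$, the rows $q\leq n$ of the spectral sequence of $A\mono L_1\epi Q$ vanish in the limit. Thus
$$\varinjlim H^{n+1}(A,M'_\mu)^Q\simeq\varinjlim H^{n+1}(L_1,M'_\mu)=0,$$
and $\alpha|_A$ dies.
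\end{proof}

\begin{proposition}\label{converse}
Let $s\geq0$ and let $L\leq L_1\oplus\ldots\oplus L_k$ surject on $s$-tuples. Assume that $L\cap L_i$ has finite codimension in $L_i$ for all $i$. Then $L$ is of type $FP_s$ if and only if every $L_i$ is. If this holds and $s\geq1$, then the kernel of each $p_i:L\to L_i$ is of type $FP_{s-1}$.
\end{proposition}

\begin{proof}
We induct on $k$. We may assume that $s\geq1$ and $k\geq2$. The kernel $A_i$ of $p_i$ lies in the sum of the other summands, meets each of them in finite codimension and surjects on $(s-1)$-tuples. So $A_i$ is of type $FP_{s-1}$ whenever all the $L_j$ are.

Suppose that all the $L_j$ are of type $FP_s$. We argue as in the proof of \cite[Theorem H]{KM}. The projection $L/(L\cap L_k)$ of $L$ to the first $k-1$ summands is of type $FP_s$ by induction. Moreover $L$ is the fibre sum of
$$A_k\mono L/(L\cap L_k)\epi Q\quad\hbox{and}\quad L\cap L_k\mono L_k\epi Q,$$
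where $Q=L_k/(L\cap L_k)$. By Lemma \ref{fibre}, $L$ is of type $FP_s$.

Conversely, let $L$ be of type $FP_s$. By induction on $s$ all the $L_j$, and hence $A_i$, are of type $FP_{s-1}$. For a null system $(M_\lambda)$ of $L_i$-modules the terms $H^p(L_i,H^q(A_i,M_\lambda))$ with $p,q\leq s-1$ have limit zero. So $\varinjlim H^s(L_i,M_\lambda)$ embeds in $\varinjlim H^s(L,M_\lambda)=0$, and $L_i$ is of type $FP_s$.
\end{proof}

The hypothesis on codimensions is automatic if $k\geq2$, the $L_i$ are finitely generated and $L$ surjects on pairs. Indeed, as in \cite{KM}, for $a_2,\ldots,a_k\in L_1$ choose $l_j\in L$ with $p_1(l_j)=a_j$ and $p_j(l_j)=0$. Then $[a_2,\ldots,a_k]=[l_2,\ldots,l_k]\in L$. So $\gamma_{k-1}(L_1)\subseteq L$, and similarly for the other summands.

\section{Residually free Lie algebras of type $FP_s$}

Here we prove Theorem B and the corollaries. The main step is the construction of the embedding. To bound the number of summands we attach each of them to an irreducible component of the support of $L'/L''$. This is suggested by the correspondence between pencils and components of cohomology jump loci in \cite{Ar}.

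\begin{theorem}\label{embedding}
Let $L$ be a residually free Lie algebra of type $FP_2$. Then $L=Z\oplus L_0$, where $Z$ is finite dimensional abelian and $L_0$ is a full subdirect sum of finitely many non-abelian limit Lie algebras.
\end{theorem}

\begin{proof}
The algebra $L$ is finitely generated, and we use the notation of Section \ref{ultra}. Let $Z=\bigcap_{\pi\in X}\Ker\pi$, with $Z=L$ if $X$ is empty. Residual freeness gives $Z\cap L'=0$, so $Z$ is central and finite dimensional. A vector space complement $L_0$ of $Z$ that contains $L'$ is an ideal, and $L=Z\oplus L_0$. By \cite[Theorem 2.6]{KM}, $L$ and $L_0\simeq L/Z$ have the same properties $FP_s$. So we may assume that $Z=0$ and $L\neq0$.

Call an ultrafilter $\omega$ on $X$ {\it good} if each element of $J_\omega$ centralizes an ideal of $L$ that is not contained in $J_\omega$.

\medskip
{\bf Claim 1.} {\it For each $0\neq a\in L$ there is a good $\omega$ with $a\notin J_\omega$.}

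\medskip
{\bf Proof of Claim 1:} Put $O(b)=\{\pi\in X\mid\pi(b)\neq0\}$. We have
\begin{equation}\label{opens}
O(b)\cap O(c)=O([b,c])\cup\bigcup_{j=1}^dO([b,[c,x_j]]).
\end{equation}
The inclusion $\supseteq$ is clear. Suppose that $\pi$ lies in the left hand side only. Commuting elements of $F_\pi$ are linearly dependent, so $K\pi(b)=K\pi(c)$ and $[\pi(c),\pi(x_j)]\in K\pi(c)$ for all $j$. As $F_\pi$ has no subalgebra of dimension two, every $\pi(x_j)$ lies in $K\pi(c)$. This is impossible since $F_\pi$ is not abelian.

By Zorn's lemma there is a maximal subset $\Sigma\subseteq L$ containing $a$ such that the sets $O(b)$, $b\in\Sigma$, have the finite intersection property. Let $\omega$ contain all these sets. Then $\Sigma\cap J_\omega=\emptyset$. If $b\in J_\omega$, maximality gives $b_1,\ldots,b_n\in\Sigma$, $n\geq1$, such that $O(b)$ is disjoint from $\bigcap_iO(b_i)\in\omega$. By (\ref{opens}) this intersection is a finite union of sets $O(c)$, and one of them belongs to $\omega$. For this $c$ we have $c\notin J_\omega$, and every $\pi\in X$ kills $b$ or $c$. Since $Z=0$, the element $b$ centralizes the ideal generated by $c$. So $\omega$ is good.

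\medskip
Let $S=\U(L^{ab})$, a polynomial ring, and let $M=L'/L''$, a finitely generated $S$-module. For $\pi\in X$ let $\q_\pi$ be the kernel of $S\epi\U(F_\pi^{ab})$, which is a prime ideal. By (\ref{magnus}) the quotient $F_\pi'/F_\pi''$ of $M$ is a non-zero submodule of a free $S/\q_\pi$-module. Hence $\Ann M\subseteq\q_\pi$. For each of the finitely many primes $\p$ of $S$ that are minimal over $\Ann M$, put
$$X_\p=\{\pi\in X\mid\p\subseteq\q_\pi\},\qquad J(\p)=\bigcap_{\pi\in X_\p}\Ker\pi.$$
The sets $X_\p$ cover $X$, so every ultrafilter contains one of them.

\medskip
{\bf Claim 2.} {\it If $\omega$ is good and $X_\p\in\omega$, then $R_\omega=J(\p)_E$.}

\medskip
{\bf Proof of Claim 2:} Write $R=R_\omega$. By Lemma \ref{ultrabeta} and Proposition \ref{finiteab},
\begin{equation}\label{Rab}
\dim_ER^{ab}<\infty.
\end{equation}
Let $\rr$ be the ideal of $S_E$ generated by the image of $R$ in $L_E^{ab}$. We show first that $\rr\subseteq\p_E$.

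Let $\q$ be the kernel of the natural map $S_E\to\prod_\omega S/\q_\pi$. The target is a domain, so $\q$ is prime. It contains $\rr$ by the definition of $R$, and it contains $\p_E$ because $X_\p\in\omega$. Some generator $x_j$ has non-zero image in $F_\pi^{ab}$ for almost all $\pi$, and by $(*)$ its powers are $E$-independent modulo $\q$. So $\q$ has infinite codimension. Therefore every finite dimensional $S_E$-module has zero localization at $\q$.

Let $N$ be the image of $R\cap L_E'$ in $M_E=L_E'/L_E''$. It is a submodule, finitely generated since $S_E$ is Noetherian, and $\rr M_E\subseteq N$. The module $N/\rr N$ is a quotient of $(R\cap L_E')/[R,R\cap L_E']$, hence a subquotient of $R/\gamma_3(R)$. By (\ref{Rab}) it is finite dimensional. So $N_\q=\rr N_\q$, and $N_\q=0$ by Nakayama's lemma. Choose $f\in S_E\smallsetminus\q$ with $fN=0$. Then
$$f\rr\subseteq\Ann M_E=(\Ann M)_E\subseteq\p_E.$$
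By $(*)$ the ring $S_E/\p_E$ embeds in the domain $\prod_\omega S/\p$, so $\p_E$ is prime. As $f\notin\p_E$, we get $\rr\subseteq\p_E$.

Now fix $\pi\in X_\p$ and extend it to an epimorphism $\pi_E$ from $L_E$ to the free Lie $E$-algebra $(F_\pi)_E$. Since $\rr\subseteq(\q_\pi)_E$, the ideal $\pi_E(R)$ lies in the derived subalgebra of $(F_\pi)_E$, so it is proper. Its abelianization is finite dimensional by (\ref{Rab}). By Lemma \ref{baumslag} we have $\pi_E(R)=0$. This holds for all $\pi\in X_\p$, so $R\subseteq J(\p)_E$. The reverse inclusion holds because $X_\p\in\omega$. The claim is proved.

\medskip
In the situation of Claim 2 we have $J_\omega=J(\p)$, and $(L/J(\p))_E$ embeds in $\prod_\omega F_\pi$. By $(*)$ each finite dimensional subspace of $L/J(\p)$ is mapped injectively by almost all $\pi\in X_\p$, and these $\pi$ are defined on $L/J(\p)$. So $L/J_\omega$ is a non-abelian limit Lie algebra.

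By Claim 2 the good ultrafilters give only finitely many ideals $J_\omega$. By Claim 1 their intersection is zero. Choose a minimal subfamily $J_1,\ldots,J_k$ with zero intersection. Then $L$ is a subdirect sum of the algebras $L/J_i$, and it is full by minimality.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $L$ be residually free of type $FP_s$. Write $L=Z\oplus L_0$ with $L_0\leq L_1\oplus\ldots\oplus L_k$ as in Theorem \ref{embedding}. By Lemma \ref{ultrabeta} and Theorem A, $L_0$ surjects on $s$-tuples. By Proposition \ref{converse} and the paragraph following it, each $L_i$ is of type $FP_s$ and the kernel of $L_0\epi L_i$ is finitely generated. So if $L$ is finitely presented, then so are $L_0\simeq L/Z$ and the $L_i$.

Conversely, given a decomposition as in the statement, $L_0$ is of type $FP_s$ by Proposition \ref{converse}, and hence so is $L$. If the $L_i$ are finitely presented, we use \cite[Corollary D1]{KM}: a full subdirect sum of finitely presented Lie algebras that surjects on pairs is finitely presented. Here $L_0$ is full because $L_0\cap L_i$ has finite codimension in the infinite dimensional algebra $L_i$.
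\end{proof}

\begin{proof}[Proof of Corollaries C1 and C2]
Let $L$ be residually free of type $FP_2$. Let $J_1,\ldots,J_m$ be the kernels of the maps from $L$ onto the limit Lie algebras in Theorem \ref{embedding}. They are pairwise incomparable prime ideals with central intersection. Suppose that $I_1,\ldots,I_n$ are also prime ideals with central intersection. A prime ideal contains the centre, and if it contains a finite intersection of ideals then it contains one of them. So each $I_i$ contains some $J_j$, and each $J_j$ contains some $I_i$. It follows that each $J_j$ is one of the $I_i$. If the $I_i$ are pairwise incomparable, the two families coincide.

In Corollary C1 the kernels of the $p_i$ are prime, have zero intersection, and are pairwise incomparable because $L$ is full. So if $L$ is of type $FP_s$ they are the $J_j$, and the assertions follow from the proof of Theorem B. The converse is Proposition \ref{converse}.

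For Corollary C2 note that one dimensional algebras are limit Lie algebras, so $Z$ is a direct sum of such. If $L$ is of type $FP_\infty$, then $L_0$ surjects on $m$-tuples by Theorem A, so it is the whole direct sum. In the second case let the $I_i$ be the kernels of those projections of $L$ that have non-abelian image. They are prime. Their intersection meets $L'$ trivially, so it is central. Hence $m\leq k$, and again $L_0$ surjects on $m$-tuples.
\end{proof}

\begin{proof}[Proof of Corollary D]
By Proposition \ref{converse} it remains to show that $\dim H_s(L,K)<\infty$ implies surjection on $s$-tuples. We iterate the argument of \cite[Theorem 4.1]{KM}. It rests on the following case of \cite[Lemma 3.1]{KM}: if $F$ is a non-abelian free Lie algebra of any rank, $V$ is an $F$-module killed by a non-zero element of $F$, and $\dim H_1(F,V)<\infty$, then $\dim V<\infty$.

Let $\Delta_j$ be the kernel of the projection of $L$ to the first $j$ summands, with $\Delta_0=L$. Then $\Delta_{j-1}/\Delta_j\simeq p_j(\Delta_{j-1})$ is an ideal of $F_j$ containing $L\cap F_j\neq0$. As $F_j$ is prime, this ideal is non-abelian free. The spectral sequence gives an epimorphism
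$$H_{s-j+1}(\Delta_{j-1},K)\epi H_1(\Delta_{j-1}/\Delta_j,H_{s-j}(\Delta_j,K)),$$
and $L\cap F_j$ centralizes $\Delta_j$. By induction $\dim H_{s-j}(\Delta_j,K)<\infty$ for $j\leq s-1$. In particular $\Delta_{s-1}^{ab}$ is finite dimensional, so $p_s(\Delta_{s-1})=F_s$ by Lemma \ref{baumslag}. Thus the projection of $L$ to $F_1\oplus\ldots\oplus F_s$ contains $F_s$. Permuting the summands completes the proof.
\end{proof}

\section{Examples}

The first example shows that $FP_2$ cannot be weakened to finite generation in Theorem \ref{embedding}.

\begin{example}\label{notlimit}
Let $K$ be infinite, let $F$ be free on $a,b$, and let $L$ be the $K$-subalgebra of $K[t]\otimes F$ generated by $a$, $b$ and $ta$. Evaluating $t$ at elements of $K$ shows that $L$ is fully residually free. So $L$ is prime, and if it embeds in a finite direct sum then it embeds in one of the summands. But $a$ and $ta$ span a two dimensional subalgebra, and a limit Lie algebra has none. Thus $L$ does not embed in a finite direct sum of limit Lie algebras. By Corollary C1 it is not of type $FP_2$.
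\end{example}

The second example shows that the summands in Theorem B need not be free. It uses solutions of an equation of the kind studied by Remeslennikov and St\"ohr \cite{RS}.

\begin{example}
Let $H=\langle a,b,x,z\mid[a,z]=[b,x]\rangle$ be the surface Lie algebra of genus two. Put $b_i=(\operatorname{ad}a)^ib$ and $x_i=(\operatorname{ad}a)^ix$. Then $H=N\leftthreetimes Ka$, where $N$ is free on $z$ and the $b_i,x_i$, $i\geq0$. So $H$ is finitely presented of cohomological dimension at most two, hence of type $FP_\infty$. It is not free, since $H_2(H,K)\neq0$ by the Hopf formula.

Let $F$ be free on $a,b$. Define $\pi_n:H\to F$ to be the identity on $a,b$, and
$$\pi_n(x)=b_{2n},\qquad\pi_n(z)=\sum_{i=0}^{n-1}(-1)^i[b_i,b_{2n-1-i}].$$
The sum $[a,\pi_n(z)]$ telescopes to $[b_0,b_{2n}]$, so $\pi_n$ is well defined. Let $N_m\leq N$ be generated by $z$ and the $b_i,x_i$ with $i\leq m$, and let $n>m+1$. The ideal of $F$ generated by $b$ is free on the $b_i$. After setting $b_{n+1},\ldots,b_{2n-1}$ equal to zero in it, the images of the generators of $N_m$ become
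$$b_0,\ldots,b_m,\quad b_{2n},\ldots,b_{2n+m},\quad\pm[b_{n-1},b_n].$$
These freely generate a subalgebra. So $\pi_n$ is injective on $N_m+Ka$, and $H$ is a limit Lie algebra.
\end{example}

\end{document}
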